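\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\M}{\mathbb{M}}
\newcommand{\Pre}{\mathrm{Pre}}
\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\Zim}{\mathrm{Z}}
\newcommand{\restate}[3]{\par\medskip\noindent\textbf{#1~\ref{#2}.} {\itshape #3}\par}

\begin{document}
\pagestyle{plain}
\title{Confluence of One-Rule Trace Rewriting Systems Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
This paper shows that no algorithm decides whether a single rewrite rule over a
free partially commutative monoid is confluent. This settles the general case of a
problem studied by Wrathall and Diekert in 1995, and contrasts with string
rewriting, where the problem is decidable. The result holds for rules $1 \to w$
over a fixed alphabet of nine letters, and for local confluence as well. It is
based on a characterisation of confluence, for a family of such rules, in terms of
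submonoids of a graph group. With one more letter, the result also holds for rules
whose two sides are nonempty and connected.
\end{abstract}

\section{Introduction}
Traces are words in which certain pairs of letters commute. They are a basic model
of concurrent behaviour, and rewriting on traces generalises both string rewriting
and vector replacement. Confluence is harder to analyse for traces than for
strings, since a step may insert a letter between two letters that another step
needs to exchange.

In this paper, we study confluence for systems that have only one rule. We prove
that it is undecidable, even if the alphabet and the commuting pairs are fixed.

\medskip\noindent\textit{The string case.}
For one-rule string rewriting systems, confluence is decidable, whether or not the
rule terminates. This was shown by Kurth~\cite{Kur90} and Wrathall~\cite{Wra92},
by an analysis of the ways in which the left-hand side overlaps with itself.

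\medskip\noindent\textit{The trace case.}
Wrathall and Diekert~\cite{WD95} carried this analysis over to traces. Their
criteria can be tested in linear time, but do not cover every rule. To our
knowledge, the decidability of the general problem has been open since.

Our answer uses \emph{insertion rules} $1 \to w$, which on strings are always
confluent. The argument has four steps: (i)~we choose $w$ such that all
commutations between its own letters follow from insertions and deletions on
strings; (ii)~we add one letter, the \emph{marker}, that does not occur in $w$, and
record its position as an element of a group $G$; (iii)~we show that rewriting
multiplies this position by elements of a submonoid $S$ of $G$, and that the rule
is confluent exactly if $hS$ meets $S$ for every $h \in G$; (iv)~we encode an
unsolvable word problem in this property of $S$.

\medskip\noindent\textit{Related work.}
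Narendran and Otto~\cite{NO88} found a trace monoid over which confluence of finite
length-reducing systems is undecidable. Lohrey~\cite{Loh98} extended this to every
trace monoid that is neither free nor free commutative. Both results concern
systems with several rules. On the positive side, confluence is decidable in
polynomial time if all right-hand sides are empty~\cite{Loh99}, and Kuske and
Lohrey~\cite{KL02} obtained a further decidable class from the first-order theory
of one-step rewriting.

Closest to our result are the examples of Otto~\cite{Ott95}, which show that a
one-rule trace rewriting system can be confluent without being strongly confluent.
Our construction shows that the number of steps needed to close a one-step peak
does not even have a computable bound.

We use several known tools. The argument that overlaps of a relator give invertible
factors goes back to Adjan~\cite{Adj66}, and we apply it to the words of
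Zimin~\cite{Zim82}. The word problem is encoded by Mihailova's subgroup of a product
of two free groups~\cite{Mih58}. Submonoids generated by the prefixes of a word are
familiar from one-relator inverse monoids~\cite{IMM01}, whose word problem Gray
proved undecidable by means of submonoids of a graph group~\cite{Gra20}.

\section{Preliminaries}
We write $1$ for the identity of any monoid. A \emph{unit} is an element with a
two-sided inverse in that monoid.

\subsection{Traces}
\begin{definition}[Traces]
An \emph{independence alphabet} is a finite set $\Sigma$ with an irreflexive
symmetric relation of \emph{independence}. The \emph{trace monoid} $\M(\Sigma)$ is
the quotient of $\Sigma^*$ by the equations $xx' = x'x$ for all independent letters
$x,x'$. Its elements are \emph{traces}. The group with the same presentation is the
\emph{graph group} of $\Sigma$. Subsets of $\Sigma$ inherit the independence
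relation.
\end{definition}

If $t = t_1t_2$, then $t_1$ is a \emph{prefix} and $t_2$ a \emph{suffix} of $t$. We
write $\Pre(t)$ for the set of prefixes. Two traces are independent if each letter
of one is independent of each letter of the other. A trace is \emph{connected} if it
is not a product of two nonempty independent traces.

We use \emph{Levi's lemma} for traces~\cite{DR95}: if $uv = t_1t_2$, then there are
factorisations $u = u_1u_2$ and $v = v_1v_2$ such that $t_1 = u_1v_1$,
$t_2 = u_2v_2$, and $u_2$ is independent of $v_1$. In particular, a prefix of a
product is a product of prefixes of its factors.

A \emph{barrier} is a letter that is independent of no letter. If $\beta$ is a
barrier, no letter can be moved across it. Hence, a factorisation of $u\beta v$ into
two traces is obtained by factorising either $u$ or $v$.

\subsection{Rewriting}
\begin{definition}[One-rule systems and confluence]
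A \emph{rule} $\ell \to r$ is a pair of traces. It induces the \emph{steps}
$u\ell v \to urv$ for all traces $u,v$. If $t \to^* t'$, then $t'$ is a
\emph{descendant} of $t$. Two traces are \emph{joinable} if they have a common
descendant. The rule is \emph{confluent} if any two descendants of a trace are
joinable, and \emph{locally confluent} if $t_1$ and $t_2$ are joinable for every
\emph{one-step peak} $t_1 \leftarrow t \to t_2$.
\end{definition}

Traces related by $\leftrightarrow^*$ are \emph{convertible}. As for any relation,
confluence holds if and only if all convertible traces are joinable.

\begin{example}\label{ex:z}
Let $\Sigma = \{a,y,z\}$, where only $a$ and $y$ are independent, and consider
$1 \to z$. The trace $ay = ya$ rewrites to $azy$ and to $yza$. The barrier $z$ now
fixes the order of $a$ and $y$ in all descendants. So, this rule is not locally
confluent. \qed
\end{example}

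\section{Confluence for insertion rules}
The peak in Example~\ref{ex:z} arises because the two insertions are made in
different words representing the same trace. We describe two ways in which an
insertion rule can recover from this. All proofs are in Appendix~\ref{app}.

\subsection{Saturated traces}
The first way is to make a commutation superfluous, by deriving it from insertions
and deletions on strings.

\begin{definition}[Saturation]
Let $\Delta$ be an independence alphabet and $w \in \M(\Delta)$. We write $N_w$ for
the quotient of the \emph{free} monoid $\Delta^*$ by the equations $v = 1$, where
$v$ ranges over all words representing $w$. We call $w$ \emph{saturated} over
$\Delta$ if $N_w$ is a group in which any two independent letters commute.
\end{definition}

If $w$ is saturated, every trace over $\Delta$ has a well-defined value in $N_w$.
To obtain saturated traces, we use words with many self-overlaps.

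\begin{definition}[Zimin products]
For elements $u_1,u_2,\dots$ of a monoid, let $\Zim(u_1) = u_1$ and
\[
 \Zim(u_1,\dots,u_{k+1}) = \Zim(u_1,\dots,u_k)\,u_{k+1}\,\Zim(u_1,\dots,u_k).
\]
\end{definition}

\newcommand{\stsat}{%
(a) In any monoid, if $\Zim(u_1,\dots,u_k)$ is a unit, then so are
$u_1,\dots,u_k$.
(b) If $N_w$ is a group, and any two independent letters of $\Delta$ are adjacent
in some word representing $w$, then $w$ is saturated.}
\begin{proposition}\label{prop:sat}
\stsat
\end{proposition}

\subsection{Shifting a marker}
Now we add a letter $y$ that does not occur in $w$. Its commutations cannot be
derived on strings, but insertions can still move it. If $w = w_1w_2$ and $w_1$ is
independent of $y$, then $y \to yw = w_1yw_2$. The value in $N_w$ of the part to the
left of $y$ has then been multiplied by $w_1$. If instead $w_2$ is independent of
$y$, then $y \to wy = w_1yw_2$, and that value is multiplied by $w_1 = w_2^{-1}$.

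\begin{definition}[Shift monoid]
Let $\Sigma = \Delta \cup \{y\}$ with $y \notin \Delta$, let $C$ be the set of
letters independent of the \emph{marker} $y$, and let $w$ be saturated over
$\Delta$. We write $H_w$ for the subgroup of $N_w$ generated by $C$. The \emph{shift
monoid} $T_w$ is the submonoid of $H_w$ generated by the prefixes of $w$ that lie in
$\M(C)$ and the inverses of the suffixes of $w$ that lie in $\M(C)$.
\end{definition}

\begin{definition}[Directed submonoids]
A submonoid $T$ of a group $H$ is \emph{directed in $H$} if
$hT \cap T \neq \emptyset$ for every $h \in H$.
\end{definition}

In convertible traces, the positions of corresponding markers differ by elements of
$H_w$. Directedness allows us to shift them until they agree.

\newcommand{\stsuff}{%
Let $\Sigma = \Delta \cup \{y\}$ with $y \notin \Delta$, and let $w$ be saturated
over $\Delta$. If $T_w$ is directed in $H_w$, then $1 \to w$ is confluent on
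$\M(\Sigma)$.}
\begin{theorem}\label{thm:suff}
\stsuff
\end{theorem}

\begin{example}
Take the alphabet of Example~\ref{ex:z} and $w = aza = \Zim(a,z)$. By
Proposition~\ref{prop:sat}, $w$ is saturated over $\{a,z\}$. As $a$ is both a prefix
and a suffix of $w$, the shift monoid contains $a$ and $a^{-1}$. So $T_w = H_w$, and
$1 \to aza$ is confluent. \qed
\end{example}

\section{From confluence to submonoids}
We now fix the alphabet
\[
 A = \{a,b,a',b',s,e\}, \qquad \Delta = A \cup \{z,\#\}, \qquad
 \Sigma = \Delta \cup \{y\}.
\]
Each of $a,b$ is independent of each of $a',b'$, and $y$ is independent of every
letter of $A$. There are no other independent pairs, so $z$ and $\#$ are barriers.
Writing $F(\cdot)$ for free groups, the graph group of $A$ is the free product
\[
 G = D * F(s,e), \qquad \text{where } D = F(a,b) \times F(a',b').
\]
A trace over $A$ will also denote its value in $G$.

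For a given $p \in \M(A)$, we want a saturated trace that begins with $pz$ and ends
with $zp$. The barriers then keep the marker away from everything except the first
and last copies of $p$.

\begin{definition}[$w_p$ and $S_p$]
Let $f_1,\dots,f_{10}$ list the six letters of $A$ and the four products
$aa', ab', ba', bb'$. For $p \in \M(A)$, we define
\[
 v_p = \Zim(pzp, f_1,\dots,f_{10}) \qquad\text{and}\qquad w_p = v_p\,\#\,v_p.
\]
Moreover, $S_p$ is the submonoid of $G$ generated by $p^{-1}$ and $\Pre(p)$.
\end{definition}

If $p = p_1p_2$, then $p_2^{-1} = p^{-1}p_1$. So, $S_p$ is also generated by the
prefixes of $p$ and the inverses of its suffixes. The letter $\#$ occurs only once in
$w_p$. This lets us measure positions in $G$ itself, and gives a condition that is
necessary as well as sufficient.

\newcommand{\stchar}{%
Let $p \in \M(A)$. The rule $1 \to w_p$ is confluent on $\M(\Sigma)$ if and only if
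$S_p$ is directed in $G$. Moreover, if $aS_p \cap S_p = \emptyset$, then the two ends
of the one-step peak $yw_pa \leftarrow ay \to aw_py$ are not joinable.}
\begin{theorem}\label{thm:char}
\stchar
\end{theorem}

\section{Undecidability of confluence}
There is a finitely presented torsion-free group with an unsolvable word problem.
For instance, Collins and Miller~\cite{CM99} give a finitely presented group with an
unsolvable word problem that has cohomological dimension~$2$, and hence no torsion.
We fix such a group $Q$, and let $\gamma$ range over the words in its generators and
their inverses.

Mihailova's construction~\cite{Mih58} turns the question whether $\gamma = 1$ into
the question whether an element $g$ belongs to a subgroup $K$ of $D$. As we work
with submonoids, we need a stronger conclusion than $g \notin K$ in the negative
case. The absence of torsion provides it.

\newcommand{\stgroup}{%
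There are an integer $m \geq 1$, a finite set $U$ of traces over $\{a,b,a',b'\}$
containing $1$, $a^m(a')^m$ and $ba^{m-1}b'(a')^{m-1}$, and a computable map
$\gamma \mapsto g_\gamma \in \{a,b\}^*$, such that the following holds for the
subgroup $K$ of $D$ generated by $U$.
\begin{itemize}
\item[(a)] If $\gamma = 1$ in $Q$, then $g_\gamma \in K$.
\item[(b)] If $\gamma \neq 1$ in $Q$, then $g_\gamma^{-1}$ is not in the submonoid
of $D$ generated by $K \cup \{g_\gamma\}$.
\end{itemize}}
\begin{proposition}\label{prop:group}
\stgroup
\end{proposition}

We store $U$ and $g_\gamma$ in a single trace, using a second Zimin product.

\begin{definition}[Pieces and $p_\gamma$]
The \emph{pieces} for $\gamma$ are the traces $sue$ for $u \in U$, and the trace
$sg_\gamma ee$. Listing them as $q_1,\dots,q_k$, we define
$p_\gamma = \Zim(q_1,\dots,q_k)$.
\end{definition}

Every piece is a unit of $S_{p_\gamma}$. If $g_\gamma \in K$, then $sg_\gamma e$ is a
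unit too. Comparing it with $sg_\gamma ee$ shows that $e$ is a unit, after which all
other letters follow. If $\gamma \neq 1$, we construct an action of $G$ with two
disjoint sets that $S_{p_\gamma}$ cannot leave, although $a$ moves a point from one
to the other.

\newcommand{\stdich}{%
If $\gamma = 1$ in $Q$, then $S_{p_\gamma} = G$. If $\gamma \neq 1$ in $Q$, then
$aS_{p_\gamma} \cap S_{p_\gamma} = \emptyset$.}
\begin{proposition}\label{prop:dich}
\stdich
\end{proposition}

Together with Theorem~\ref{thm:char}, this gives the main result.

\newcommand{\stmain}{%
Over the fixed nine-letter independence alphabet $\Sigma$, it is undecidable whether
a given rule $1 \to w$ is confluent. The same holds for local confluence.}
\begin{theorem}\label{thm:main}
\stmain
\end{theorem}

\newcommand{\stbound}{%
There is no computable function $f$ such that, for every confluent rule $1 \to w$
over $\Sigma$, the ends of every one-step peak are joinable in at most $f(|w|)$ steps
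each.}
\begin{corollary}\label{cor:bound}
\stbound
\end{corollary}

\section{Rules with nonempty connected sides}
The result does not depend on allowing an empty left-hand side. Let
$\Sigma_c = \Sigma \cup \{c\}$, where the new letter $c$ is independent of every
letter of $\Sigma$ except $\#$. We replace $1 \to w_p$ by the rule
\[
 c \to c^2\,w_p\,c^2.
\]
Its right-hand side is connected, as it contains the barrier $\#$. On traces that
have a $c$ in every maximal $\#$-free block, this rule behaves like
$1 \to cw_pc$, to which Theorem~\ref{thm:suff} applies again.

\newcommand{\stconn}{%
Over the fixed ten-letter independence alphabet $\Sigma_c$, confluence and local
confluence are undecidable for rules $c \to r$ with $r$ nonempty and connected.}
\begin{theorem}\label{thm:conn}
\stconn
\end{theorem}

\section{Conclusions}
We showed that confluence of one-rule trace rewriting systems is undecidable. First,
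we gave a sufficient condition for confluence of insertion rules, based on saturation
and on shifting a marker. For one family of rules, we turned it into an exact
condition on a finitely generated submonoid of a graph group. Then, we reduced an
unsolvable word problem to this condition, and transferred the result to rules with
nonempty connected sides. All rules in the reduction are nonterminating, so the
result makes no claim about terminating one-rule systems. We also do not claim that
the sizes of our alphabets are minimal.

\begin{thebibliography}{99}
\bibitem{Adj66} S.~I. Adjan. Defining relations and algorithmic problems for groups
and semigroups. \emph{Proc. Steklov Inst. Math.}, 85, 1966.
\bibitem{CM99} D.~J. Collins and C.~F. Miller III. The word problem in groups of
cohomological dimension~2. In \emph{Groups St Andrews 1997 in Bath, I}, LMS Lecture
Note Series 260. Cambridge University Press, 1999.
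\bibitem{DR95} V.~Diekert and G.~Rozenberg, editors. \emph{The Book of Traces}. World
Scientific, 1995.
\bibitem{Gra20} R.~D. Gray. Undecidability of the word problem for one-relator
inverse monoids via right-angled Artin subgroups of one-relator groups.
\emph{Invent. Math.}, 219:987--1008, 2020.
\bibitem{IMM01} S.~V. Ivanov, S.~W. Margolis, and J.~C. Meakin. On one-relator
inverse monoids and one-relator groups. \emph{J. Pure Appl. Algebra}, 159:83--111,
2001.
\bibitem{Kur90} W.~Kurth. \emph{Termination und Konfluenz von Semi-Thue-Systemen mit
nur einer Regel}. PhD thesis, TU Clausthal, 1990.
\bibitem{KL02} D.~Kuske and M.~Lohrey. On the theory of one-step rewriting in trace
monoids. In \emph{Proc. ICALP}, LNCS 2380. Springer, 2002.
\bibitem{Loh98} M.~Lohrey. On the confluence of trace rewriting systems. In
\emph{Proc. FSTTCS}, LNCS 1530. Springer, 1998.
\bibitem{Loh99} M.~Lohrey. Complexity results for confluence problems. In
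\emph{Proc. MFCS}, LNCS 1672. Springer, 1999.
\bibitem{LS77} R.~C. Lyndon and P.~E. Schupp. \emph{Combinatorial Group Theory}.
Springer, 1977.
\bibitem{Mih58} K.~A. Mihailova. The occurrence problem for direct products of
groups. \emph{Dokl. Akad. Nauk SSSR}, 119:1103--1105, 1958.
\bibitem{NO88} P.~Narendran and F.~Otto. Preperfectness is undecidable for Thue
systems containing only length-reducing rules and a single commutation rule.
\emph{Inform. Process. Lett.}, 29:125--130, 1988.
\bibitem{Ott95} F.~Otto. On confluence versus strong confluence for one-rule
trace-rewriting systems. \emph{Math. Systems Theory}, 28(4), 1995.
\bibitem{Wra92} C.~Wrathall. Confluence of one-rule Thue systems. In \emph{Word
Equations and Related Topics}, LNCS 572. Springer, 1992.
\bibitem{WD95} C.~Wrathall and V.~Diekert. On confluence of one-rule trace-rewriting
systems. \emph{Math. Systems Theory}, 28(4):341--361, 1995.
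\bibitem{Zim82} A.~I. Zimin. Blocking sets of terms. \emph{Mat. Sbornik},
119:363--375, 1982.
\end{thebibliography}

\appendix
\section{Proofs}\label{app}

\subsection{Proof of Proposition~\ref{prop:sat}}
\restate{Proposition}{prop:sat}{\stsat}
\begin{proof}
(a) If $vuv$ is a unit, then $v$ has both a right inverse and a left inverse. So $v$
is a unit, and hence so is $u = v^{-1}(vuv)v^{-1}$. The statement follows by
induction on $k$.

(b) Let $x,x'$ be independent, and let the word $uxx'v$ represent $w$. Then $ux'xv$
represents $w$ too, so both words equal $1$ in $N_w$. Cancelling $u$ and $v$ in this
group gives $xx' = x'x$. \qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:suff}}
We first deal with words that contain no marker.

\begin{lemma}\label{lem:string}
If two words over $\Delta$ are equal in $N_w$, then their traces are joinable under
$1 \to w$.
\end{lemma}
\begin{proof}
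Consider the relation on $\Delta^*$ that inserts a word representing $w$ at any
position. Suppose that $u_0u_1u_2$ is rewritten to $u_0v_1u_1u_2$ and to
$u_0u_1v_2u_2$, where $u_1$ may be empty. Both results rewrite in one step to
$u_0v_1u_1v_2u_2$. So this relation has the diamond property, and is confluent. The
equivalence it generates is equality in $N_w$, and each of its steps is a step of
$1 \to w$ on traces. \qed
\end{proof}

\restate{Theorem}{thm:suff}{\stsuff}
\begin{proof}
For a word $u = u_0yu_1y \cdots yu_n$ with all $u_j \in \Delta^*$, let
\[
 \kappa_i(u) = u_0u_1\cdots u_{i-1} \in N_w \qquad (1 \leq i \leq n+1).
\]
We make two observations.

First, suppose that the words $u$ and $v$ represent convertible traces. Then $v$ is
obtained from $u$ by inserting and deleting words that represent $w$, and by
exchanging adjacent independent letters. None of these operations changes $n$.
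Insertions, deletions and exchanges within $\Delta$ change no $\kappa_i$, because $w$
is saturated. Exchanging the $i$-th marker with a letter $x \in C$ multiplies
$\kappa_i$ on the right by $x$ or $x^{-1}$, and changes no other $\kappa_j$.
Therefore,
\begin{equation}\label{eq:coset}
 \kappa_{n+1}(v) = \kappa_{n+1}(u), \qquad
 \kappa_i(v) = \kappa_i(u)h_i \text{ with } h_i \in H_w \quad (1 \leq i \leq n).
\end{equation}

Second, for every word $u$, every $i \leq n$ and every $t \in T_w$, there is a word
$\tilde u$ representing a descendant of $u$ such that
$\kappa_i(\tilde u) = \kappa_i(u)t$ and $\kappa_j(\tilde u) = \kappa_j(u)$ for
$j \neq i$. It suffices to show this for a generator $t$. Such a generator is the
value of a word $w_1$, where $w_1w_2$ represents $w$ and one of $w_1,w_2$ lies in
$C^*$. Replace the $i$-th marker of $u$ by $w_1yw_2$. As a trace this is $yw$ or
$wy$, so we have made a rewrite step. It multiplies $\kappa_i$ by $t$, and it changes
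no other $\kappa_j$ because $w_1w_2 = 1$ in $N_w$.

Now let $u$ and $v$ represent convertible traces, with $h_i$ as in~(\ref{eq:coset}).
By directedness, there are $t_i,t_i' \in T_w$ with $t_i = h_it_i'$. We shift the
$i$-th marker of $u$ by $t_i$ and that of $v$ by $t_i'$, for every $i$. This gives
words $\tilde u$ and $\tilde v$ with $\kappa_i(\tilde u) = \kappa_i(\tilde v)$ for all
$i \leq n+1$. As $N_w$ is a group, their corresponding marker-free factors
$\tilde u_j$ and $\tilde v_j$ are equal in $N_w$. Applying Lemma~\ref{lem:string} to
each pair of factors joins $\tilde u$ and $\tilde v$. So, all convertible traces are
joinable. \qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:char}}
We fix $p$, and write $w = w_p$ and $S = S_p$. The proof needs two lemmas and a
definition.

\begin{lemma}\label{lem:wsat}
The trace $w$ is saturated over $\Delta$. The homomorphism $G \to N_w$ that sends each
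letter of $A$ to itself maps $G$ onto $H_w$ and $S$ onto $T_w$.
\end{lemma}
\begin{proof}
Choose a word for $p$. Then the word $\Zim(pzp,f_1,\dots,f_{10},\#)$ represents $w$,
so it equals $1$ in $N_w$. By Proposition~\ref{prop:sat}(a), the letters of $A$, the
letter $\#$ and the word $pzp$ are units. Hence $z$ is a unit too, and $N_w$ is a
group. The four independent pairs of $\Delta$ occur among the $f_i$, so $w$ is
saturated by Proposition~\ref{prop:sat}(b).

It follows that the homomorphism exists. The letters independent of $y$ are those of
$A$, so its image is $H_w$. Since $w$ begins with $pz$ and ends with $zp$, its
prefixes and suffixes over $A$ are exactly those of $p$. So the image of $S$ is $T_w$.
\qed
\end{proof}

Let $\eta \colon \M(\Delta) \to G$ be the homomorphism with $\eta(x) = x$ for
$x \in A$, $\eta(z) = 1$, and $\eta(\#) = \eta(v_p)^{-2}$. This is well defined,
because $z$ and $\#$ are barriers and $\#$ does not occur in $v_p$. We have
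$\eta(w) = 1$, so words that are equal in $N_w$ have the same image under $\eta$.

\begin{definition}[Positions]
For a trace $t \in \M(\Sigma)$ with exactly one occurrence of $y$, let
$\Pos(t) = \{\eta(t_1) \mid t = t_1yt_2\}$.
\end{definition}

Such a trace can be written as $t = l\,x\,y\,r$, where $x \in \M(A)$, the trace $l$ is
empty or ends with a barrier, and $r$ is empty or begins with a barrier. The marker
commutes with all letters of $x$ and cannot cross a barrier. Hence,
\begin{equation}\label{eq:pos}
 \Pos(t) = \eta(l)\,\Pre(x).
\end{equation}
Below we write $w = \hat w p$. Then $\hat w$ ends with the barrier $z$, and
$\eta(\hat w) = p^{-1}$.

\begin{lemma}\label{lem:pos}
If $t$ has exactly one occurrence of $y$ and $t \to^* t'$ under $1 \to w$, then
$\Pos(t') \subseteq \Pos(t)\,S$.
\end{lemma}
\begin{proof}
As $S$ is a monoid, it suffices to consider one step. Write $t = lxyr$ as above. If
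$w$ is inserted before the last letter of $l$ or after the first letter of $r$, then
$\eta(l)$ and $x$ are unchanged, and $\Pos(t') = \Pos(t)$. Otherwise $w$ is inserted
into the factor $xy$. Then there is a factorisation $x = x_1x_2$ for which one of the
following holds.
\begin{itemize}
\item $t' = l\,x_1\,y\,w\,x_2\,r$. Since $w$ begins with $pz$,
Equation~(\ref{eq:pos}) gives $\Pos(t') = \eta(l)\Pre(x_1p)$. By Levi's lemma,
$\Pre(x_1p) \subseteq \Pre(x_1)\Pre(p)$. As $\Pre(x_1) \subseteq \Pre(x)$ and
$\Pre(p) \subseteq S$, the inclusion follows.
\item $t' = l\,x_1\,w\,y\,x_2\,r$. Now Equation~(\ref{eq:pos}) gives
\[
 \Pos(t') = \eta(lx_1\hat w)\,\Pre(px_2) = \eta(l)\,x_1\,p^{-1}\,\Pre(px_2).
\]
By Levi's lemma, a prefix of $px_2$ has the form $p_1x_3$, where $p = p_1p_2$ and
$x_3$ is a prefix of $x_2$ that is independent of $p_2$. The corresponding position is
\[
 \eta(l)\,x_1\,p_2^{-1}\,x_3 = \eta(l)\,x_1x_3\,p_2^{-1}.
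\]
It lies in $\Pos(t)S$, since $x_1x_3 \in \Pre(x)$ and $p_2^{-1} \in S$. \qed
\end{itemize}
\end{proof}

\restate{Theorem}{thm:char}{\stchar}
\begin{proof}
If $S$ is directed in $G$, then by Lemma~\ref{lem:wsat} its image $T_w$ is directed in
$H_w$. So $1 \to w$ is confluent by Theorem~\ref{thm:suff}.

Conversely, assume confluence. We claim that for every $h \in G$ there are
$u,v \in \M(\Delta)$ with $\eta(u) = h$ and $uyv \leftrightarrow^* y$. For $h = 1$,
take $u = v = 1$. For a letter $x \in A$, let $\bar x$ be a word inverse to $x$ in the
group $N_w$. Then $\eta(\bar x) = x^{-1}$, and
\[
 uyv \leftrightarrow^* uyx\bar xv = (ux)\,y\,(\bar xv), \qquad
 uyv \leftrightarrow^* u\bar xxyv = (u\bar x)\,y\,(xv).
\]
So the claim passes from $h$ to $hx$ and to $hx^{-1}$, which proves it.

Given $h$, take such $u$ and $v$. The traces $wyw$ and $uwywv$ are convertible, so
they have a common descendant $t$. By Equation~(\ref{eq:pos}) and Levi's lemma,
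\[
 \Pos(wyw) = p^{-1}\Pre(pp) \subseteq S, \qquad
 \Pos(uwywv) = hp^{-1}\Pre(pp) \subseteq hS.
\]
By Lemma~\ref{lem:pos}, the nonempty set $\Pos(t)$ is contained in $S \cap hS$. So $S$
is directed in $G$.

Finally, $\Pos(ywa) = \Pre(p) \subseteq S$ and
$\Pos(awy) = ap^{-1}\Pre(p) \subseteq aS$. By Lemma~\ref{lem:pos} again, a common
descendant of $ywa$ and $awy$ would give an element of $aS \cap S$. \qed
\end{proof}

\subsection{Proof of Proposition~\ref{prop:group}}
Let $Q_1 = Q * F(\tau)$ for a new generator $\tau$, and let
$\delta_\gamma = \tau\gamma\tau^{-1}\gamma^{-1} \in Q_1$.

\begin{lemma}\label{lem:conj}
If $\gamma \neq 1$ in $Q$, then no nonempty product of conjugates of $\delta_\gamma$
equals $1$ in $Q_1$.
\end{lemma}
\begin{proof}
Let $W = \mathbb{Z}^Q \rtimes Q$, where $\mathbb{Z}^Q$ is the additive group of all
functions $Q \to \mathbb{Z}$, and $(q \cdot f)(x) = f(q^{-1}x)$. As $Q$ is
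torsion-free, $\gamma$ has infinite order. So, after choosing a representative $r$ of
each coset $\langle\gamma\rangle r$, we can define a function $f$ by
$f(\gamma^jr) = j$ for $j \in \mathbb{Z}$.

Consider the homomorphism $Q_1 \to W$ that is the identity on $Q$ and sends $\tau$ to
$f$. It sends $\delta_\gamma$ to $f - \gamma \cdot f$, which is the constant function
with value one. Constant functions are central in $W$. Hence, a product of $j \geq 1$
conjugates of $\delta_\gamma$ is sent to the constant function with value $j$, which
is not the identity of $W$. \qed
\end{proof}

\restate{Proposition}{prop:group}{\stgroup}
\begin{proof}
Take a finite presentation of $Q_1$. For each generator $x$, add a generator $\bar x$
and the relator $x\bar x$, and replace $x^{-1}$ by $\bar x$ in the other relators.
This gives a presentation $\langle x_0,\dots,x_m \mid \mathcal R\rangle$ of $Q_1$, with
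$m \geq 1$, whose relators are positive words. The same replacement computes from
$\gamma$ a positive word $g_\gamma$ representing $\delta_\gamma$. Let $F$ be the free
group on $x_0,\dots,x_m$, and $\pi \colon F \to Q_1$ the quotient map.

We embed $F$ in $F(a,b)$. Consider the kernel of the homomorphism
$F(a,b) \to \mathbb{Z}/m\mathbb{Z}$ that sends both $a$ and $b$ to the class of one.
Schreier's method~\cite{LS77}, with the transversal $1,a,\dots,a^{m-1}$, shows that
this kernel has the free basis
\[
 a^m, \qquad a^{i-1}ba^{-i} \quad (1 \leq i < m), \qquad a^{m-1}b.
\]
Multiplying the elements $a^{i-1}ba^{-i}$ on the right by $a^m$ gives another free
basis. We can therefore identify $F$ with this kernel by setting
\[
 x_0 = a^m, \qquad x_i = a^{i-1}ba^{m-i} \quad (1 \leq i \leq m).
\]
Positive words in the $x_i$, such as $g_\gamma$, now belong to $\{a,b\}^*$.

For $v \in F(a,b)$, let $v'$ be its copy in $F(a',b')$, and let $F'$ be the copy of
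$F$. Following Mihailova, we define
\[
 U = \{1\} \cup \{x_ix_i' \mid 0 \leq i \leq m\} \cup \mathcal R.
\]
This set contains the three required traces, namely $1$, $x_0x_0'$ and $x_1x_1'$.

(a) The subgroup $K$ contains $vv'$ for every $v \in F$. For $\rho \in \mathcal R$, it
therefore contains $(vv')\rho(vv')^{-1} = v\rho v^{-1}$. So $\ker\pi \subseteq K$. If
$\gamma = 1$, then $\pi(g_\gamma) = \delta_\gamma = 1$, and hence $g_\gamma \in K$.

(b) Let $\gamma \neq 1$, and suppose that $g_\gamma^{-1}$ is in the submonoid
generated by $K \cup \{g_\gamma\}$. Multiplying by $g_\gamma$ gives an equation
\[
 k_0\,g_\gamma\,k_1\,g_\gamma \cdots g_\gamma\,k_j = 1, \qquad
 j \geq 1, \quad k_0,\dots,k_j \in K.
\]
We apply the homomorphism $F \times F' \to Q_1 \times Q_1$ given by
$uv' \mapsto (\pi(u),\pi(v))$. It sends $g_\gamma$ to $(\delta_\gamma,1)$. It sends
$U$, and hence $K$, into the diagonal, say $k_i \mapsto (d_i,d_i)$. The two
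coordinates give
\[
 d_0\delta_\gamma d_1 \cdots \delta_\gamma d_j = 1 \qquad\text{and}\qquad
 d_0d_1\cdots d_j = 1.
\]
Therefore,
\[
 \prod_{i=0}^{j-1} (d_0\cdots d_i)\,\delta_\gamma\,(d_0\cdots d_i)^{-1}
 = (d_0\delta_\gamma d_1 \cdots \delta_\gamma d_j)(d_0\cdots d_j)^{-1} = 1,
\]
contradicting Lemma~\ref{lem:conj}. \qed
\end{proof}

\subsection{Proof of Proposition~\ref{prop:dich}}
We fix $\gamma$, and write $g = g_\gamma$, $p = p_\gamma$ and $S = S_p$.

\begin{lemma}\label{lem:pieces}
The monoid $S$ is generated by the prefixes of the pieces and the inverses of the
pieces. In particular, every piece is a unit of $S$.
\end{lemma}
\begin{proof}
Let $Z_0 = 1$ and $Z_j = \Zim(q_1,\dots,q_j)$. Each $Z_j$ is both a prefix and a
suffix of $p$, so it is a unit of $S$. Hence $q_j = Z_{j-1}^{-1}Z_jZ_{j-1}^{-1}$ is a
unit of $S$. If $x$ is a prefix of $q_j$, then $Z_{j-1}x$ is a prefix of $p$, so
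$x \in S$.

Conversely, $p$ is a product of pieces. So $p^{-1}$ is a product of inverses of
pieces, and by Levi's lemma every prefix of $p$ is a product of prefixes of pieces.
\qed
\end{proof}

\restate{Proposition}{prop:dich}{\stdich}
\begin{proof}
First assume that $\gamma = 1$, so that $g \in K$. The units of $S$ form a subgroup
$E$ of $G$, which contains all pieces. As $1 \in U$, it contains $se$, and hence
$(sue)(se)^{-1} = sus^{-1}$ for every $u \in U$. It follows that $sgs^{-1} \in E$ and
$sge \in E$. Then also
\[
 e = (sge)^{-1}(sgee) \in E, \qquad s = (se)e^{-1} \in E, \qquad U \subseteq E.
\]
The traces $sa$ and $sa'$ are prefixes of the piece $sa^m(a')^me$, and $sb$ and $sb'$
are prefixes of the piece $sba^{m-1}b'(a')^{m-1}e$. As $s^{-1} \in S$, we get
$a,a',b,b' \in S$.

If $x_1,x_2 \in S$ and $x_1x_2 \in E$, then $x_1,x_2 \in E$, since
$x_1^{-1} = x_2(x_1x_2)^{-1}$ and $x_2^{-1} = (x_1x_2)^{-1}x_1$. Applying this to
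$a^m(a')^m$ and $ba^{m-1}b'(a')^{m-1}$ shows that $a,a',b,b' \in E$. So $E$ contains
all of $A$, and $S = G$.

Now assume that $\gamma \neq 1$. Let $P$ be the submonoid of $D$ generated by
$K \cup \{g\}$. Then $g^{-1} \notin P$ by Proposition~\ref{prop:group}(b), and we have
the following facts.
\begin{itemize}
\item $Pu = P$ for all $u \in K$, and $Pg \subseteq P$.
\item $K \subseteq P \setminus Pg$. Indeed, $u \in K \cap Pg$ would give
$g^{-1} \in u^{-1}P \subseteq P$.
\item $g^{-1}K \subseteq D \setminus P$. Indeed, $g^{-1}u \in P$ with $u \in K$ would
give $g^{-1} \in Pu^{-1} = P$.
\end{itemize}
Let $\Omega = D \cup \{o\}$, where $o$ is a new point. The group $K$ is infinite, as
it contains $a^m(a')^m$. So $\Omega \setminus P$ and $P \setminus Pg$ are both
countably infinite. We can therefore extend the bijection $x \mapsto xg$ from $P$ to
$Pg$ to a bijection $\sigma \colon \Omega \to P$.

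Let $X_i = \Omega \times \{i\}$ for $i \in \{1,2,3\}$, and
$X = X_1 \cup X_2 \cup X_3$. We let the letters of $A$ act on $X$ from the right, by
the following permutations.
\begin{itemize}
\item On each $D \times \{i\}$, the letters $a,b,a',b'$ act by right multiplication.
The letter $a$ exchanges $(o,1)$ and $(o,2)$, and fixes $(o,3)$. The letters $b,a',b'$
fix all three points $(o,i)$.
\item The letter $s$ sends $(x,i)$ to $(\sigma(x),i)$ for $i \in \{1,2\}$. It maps
$X_3$ by an arbitrary bijection onto the countably infinite set
$X \setminus (P \times \{1,2\})$.
\item The letter $e$ acts as the inverse of $s$.
\end{itemize}
Each of $a,b$ commutes with each of $a',b'$ on $X$, so this is an action of $G$.

Let $i \in \{1,2\}$. For $d \in D$ and $u \in U$, we compute
\begin{align*}
 X_i \cdot sd &= (Pd) \times \{i\} \subseteq X_i, &
 X_i \cdot sue &= (P \times \{i\}) \cdot e = X_i,\\
 X_i \cdot sge &= P \times \{i\} \subseteq X_i, &
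 X_i \cdot sgee &= (P \times \{i\}) \cdot e = X_i.
\end{align*}
Within $A$, the letters $s$ and $e$ are barriers. So every nonempty prefix of a piece
has one of these four forms, and maps $X_i$ into $X_i$. Every piece maps $X_i$
\emph{onto} $X_i$, and hence so does its inverse. By Lemma~\ref{lem:pieces}, we obtain
$X_i \cdot S \subseteq X_i$.

Consequently, every element of $S$ sends $(o,1)$ into $X_1$. As
$(o,1) \cdot a = (o,2)$, every element of $aS$ sends $(o,1)$ into $X_2$. So
$aS \cap S = \emptyset$. \qed
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:bound}}
\restate{Theorem}{thm:main}{\stmain}
\begin{proof}
The trace $w = w_{p_\gamma}$ is computable from $\gamma$. We apply
Proposition~\ref{prop:dich} and Theorem~\ref{thm:char}. If $\gamma = 1$ in $Q$, then
$S_{p_\gamma} = G$ is directed in $G$, so $1 \to w$ is confluent, and hence locally
confluent. If $\gamma \neq 1$, then the ends of the one-step peak
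$ywa \leftarrow ay \to awy$ are not joinable, so the rule has neither property. An
algorithm for either property would thus solve the word problem of $Q$. \qed
\end{proof}

\restate{Corollary}{cor:bound}{\stbound}
\begin{proof}
Suppose that $f$ exists, and let $w = w_{p_\gamma}$. By the previous proof,
$\gamma = 1$ if and only if $ywa$ and $awy$ are joinable in at most $f(|w|)$ steps
each. This can be checked, since the one-step successors of a trace form a computable
finite set. Again, the word problem of $Q$ would be solvable. \qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:conn}}
We first relate the new rule to an insertion rule.

\begin{lemma}\label{lem:full}
If $1 \to cw_pc$ is confluent on $\M(\Sigma_c)$, then so is $c \to c^2w_pc^2$.
\end{lemma}
\begin{proof}
The letter $\#$ is a barrier of $\Sigma_c$. So every trace has a unique factorisation
$t_0\#t_1\#\cdots\#t_n$ into $\#$-free \emph{blocks} $t_j$, and $c$ commutes with every
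$\#$-free trace. Call a trace \emph{full} if each of its blocks contains $c$. The map
$\phi$ that multiplies every block by $c$ is a bijection from $\M(\Sigma_c)$ onto the
full traces.

Recall that $w_p = v_p\#v_p$, where $v_p$ is $\#$-free. The steps of the two rules are
exactly the replacements of one block according to
\[
 uv \;\mapsto\; (ucv_p)\,\#\,(v_pcv) \qquad\text{and}\qquad
 ucv \;\mapsto\; (uc^2v_p)\,\#\,(v_pc^2v),
\]
respectively. Hence, the successors of $\phi(t)$ under the second rule are the images
under $\phi$ of the successors of $t$ under the first. By the assumption, any two
descendants of a full trace under $c \to c^2w_pc^2$ are therefore joinable.

Now consider an arbitrary trace $t_0\#\cdots\#t_n$. A step of $c \to c^2w_pc^2$ on a
trace $u\#v$ takes place within $u$ or within $v$. By induction, the descendants of
$t_0\#\cdots\#t_n$ are the traces $\tilde t_0\#\cdots\#\tilde t_n$ with
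$t_j \to^* \tilde t_j$. Each $t_j$, taken by itself, is either full or contains no $c$
and admits no step. So any two descendants can be joined factor by factor. \qed
\end{proof}

\restate{Theorem}{thm:conn}{\stconn}
\begin{proof}
Let $p = p_\gamma$ and $r = c^2w_pc^2$. It suffices to show that $c \to r$ is confluent
if $\gamma = 1$, and not locally confluent otherwise.

Assume that $\gamma = 1$, and let $w = cw_pc = \Zim(c,w_p)$, a trace over
$\Delta \cup \{c\}$. By Proposition~\ref{prop:sat}(a), the letter $c$ and every word
for $w_p$ are units of $N_w$. As in Lemma~\ref{lem:wsat}, it follows that $N_w$ is a
group. The independent pairs of $\Delta$ occur as factors of a word for $w$. Every
letter of $A \cup \{z\}$ occurs in $v_p$, and the first $c$ can be moved next to it.
So $w$ is saturated, by Proposition~\ref{prop:sat}(b).

The letters independent of $y$ are now those of $A \cup \{c\}$. Since $c$ is a prefix
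and a suffix of $w$, the monoid $T_w$ contains $c$ and $c^{-1}$. Since $c$ commutes
with $p$, the trace $p$ is also a prefix and a suffix of $w$. So $T_w$ contains the
image of $S_p$, and $S_p = G$ by Proposition~\ref{prop:dich}. Hence $T_w = H_w$. By
Theorem~\ref{thm:suff} and Lemma~\ref{lem:full}, the rule $c \to r$ is confluent.

Assume that $\gamma \neq 1$. The trace $yca = acy$ rewrites in one step to $yra$ and to
$ary$. Erasing $c$ is a homomorphism $\M(\Sigma_c) \to \M(\Sigma)$ that sends steps of
$c \to r$ to steps of $1 \to w_p$. A common descendant of $yra$ and $ary$ would thus
give one of $yw_pa$ and $aw_py$. By Proposition~\ref{prop:dich} and
Theorem~\ref{thm:char}, there is none. \qed
\end{proof}

\end{document}
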